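\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Removal of bound states by a homogeneous field]{A homogeneous magnetic field can remove the bound states of bent waveguides and leaky wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bending a quantum waveguide creates bound states, and it is a long-standing question whether a homogeneous magnetic field can destroy them. We show that it can. For Robin strips of half-width $d$ and boundary parameter $\beta\neq0$, every bend binds when the field $B$ vanishes. When $Bd^2$ and $\beta d$ are small, we prove that no strip of any shape has a bound state if $|\beta|<|B|d/\sqrt6$, while every bend binds if $|\beta|>|B|d$, up to corrections of higher order. Both constants are sharp. We also construct attractive $\delta$-interactions of constant strength on finitely many parallel, locally deformed curves in the plane which bind without a field and do not bind in a homogeneous one. The same happens for a smooth single-well channel.
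\end{abstract}

\maketitle

\section{Introduction}

A quantum particle guided along a curve is attracted by its bends. This is known for strips with hard walls \cite{ES89,GJ92,DE95}, for leaky wires, that is, attractive $\delta$-interactions on curves \cite{EI01}, and for large classes of potential channels \cite{E20,EV24}. It is natural to ask whether these bound states survive in a magnetic field. Duclos and Exner \cite{DE95} expected a sufficiently strong field to destroy them. For leaky wires the question is Problem~7.15 in \cite{E08}. It is one of the motivations of Exner, Lotoreichik and P\'erez-Obiol \cite{ELP}, who studied Robin and $\delta$ conditions on wedges.

A field of compact support does remove the bound states caused by sufficiently small deformations \cite{EK05,KR14,BE21}. For a homogeneous field, the rigorous results point the other way. Bound states were found in \cite{ELP} for broken leaky wires and Robin wedges in certain ranges of the parameters. Bon-Lavigne, Le Treust, Raymond and Royer \cite{BLRR} showed that they can persist in Dirichlet strips in arbitrarily strong fields. For Neumann wedges, the results of \cite{ELP,BFKR} were recently completed by Kachmar and Sundqvist \cite{KS26}, who proved that every convex wedge binds. Numerical studies of bent guides, in a field or with Robin walls, can be found in \cite{OM05,OM10}. We know of no earlier proof that a homogeneous field can remove a geometrically induced bound state.

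In this paper we prove that it can, in two settings. The first is that of strips with Robin walls or with a $\delta$-interaction on the axis. There the field removes the bound states of \emph{all} strips at once, whatever their total bending, and for Robin walls we find the sharp range of parameters in the weak-field regime. The second is that of leaky wires and potential channels in the whole plane, where we give a counterexample to persistence.

The results on strips require the field and the interaction to be weak in units of the width. The example in the plane uses several parallel wires. We do not decide the question for a single leaky curve or for Dirichlet walls.

The paper is organized as follows. Section~\ref{s:op} defines the operators and Section~\ref{s:main} states the results. Strips are treated in Section~\ref{s:strip} and leaky wires in Section~\ref{s:leaky}. Appendix~\ref{app} collects the facts we need about the thresholds.

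\section{Magnetic Hamiltonians on bent structures}\label{s:op}

\subsection*{Strips}
We normalize the half-width to one. For half-width $d$, the parameters $B,\beta,\kappa$ below are to be replaced by $Bd^2,\beta d,\kappa d$.

Let $\gamma\colon\R\to\R^2$ be a unit-speed $C^{1,1}$ curve with unit normal $n$ and curvature $\kappa$, where $\|\kappa\|_\infty\le1$. Put
\[
S=\R\times(-1,1),\qquad \Phi(s,t)=\gamma(s)+tn(s),\qquad g(s,t)=1-\kappa(s)t .
\]
We call $\Omega=\Phi(S)$ a \emph{strip} if $\Phi$ is injective and $\Omega$ is uniformly Lipschitz. It is \emph{bent} if $\kappa$ is non-zero and compactly supported. Corners of the inner wall are allowed: the set of points outside a convex wedge and at distance less than $2$ from it is a bent strip. If $\kappa\ne0$ has compact support, $\|\kappa\|_\infty<1$ and $\int|\kappa|<\pi/2$, then all the parallel curves are graphs over one line, and $\Omega$ is a bent strip.

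Let $V$ be an even, real, finite measure on $[-1,1]$, with total variation $\|V\|$. In a suitable gauge, the Hamiltonian with constant field $B$ and transverse interaction $V$ is associated with the form
\begin{equation}\label{form}
\fh[u]=\int_S\Big(\frac{|D_su|^2}{g}+g|\p_tu|^2\Big)ds\,dt-\int dV(t)\int_\R g|u|^2ds,
\quad D_s=\p_s+iB\Big(t-\frac{\kappa t^2}2\Big),
\end{equation}
on the magnetic Sobolev space of $\Omega$. The last term is infinitesimally form bounded, by the trace inequality on the normal segments. Compactly supported Lipschitz functions of finite energy form a core. The choice $V=\beta(\delta_{-1}+\delta_1)$ gives the \emph{Robin Laplacian}, attractive for $\beta>0$ as in \cite{ELP}. The choice $V=\beta\delta_0$ gives a $\delta$-interaction on the axis of a Neumann strip.

Let $E$ be the lowest eigenvalue of the transverse form
\begin{equation}\label{transverse}
\int_{-1}^1\big(|f'|^2+B^2t^2|f|^2\big)dt-\int|f|^2dV,\qquad f\in H^1(-1,1).
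\end{equation}
In all the regimes considered below, $E$ is the bottom of the spectrum of the straight strip and the bottom of the essential spectrum of every bent strip (Lemma~\ref{l:thr}). A \emph{bound state} means an eigenvalue below this threshold.

\subsection*{Leaky wires}
Let $F\in C_0^\infty(\R)$ be real. Let $\Gamma_\eps$ be the graph $y=\eps F(x)$, and $\Gamma_\eps^t$ the parallel curve at signed distance $t$. For an even, positive, finite measure $V$ of compact support and for small $\eps$, we consider in $L^2(\R^2)$ the operator associated with
\begin{equation}\label{formleaky}
\fh_\eps[u]=\int_{\R^2}\big(|(\p_x+iBy)u|^2+|\p_yu|^2\big)-\int dV(t)\int_{\Gamma^t_\eps}|u|^2 .
\end{equation}
If $V=\beta\sum_j\delta_{t_j}$, this is a $\delta$-interaction of strength $\beta$ on a union of parallel curves. If $V$ is a function, it is a potential channel. The threshold $E$ is now the bottom of the spectrum for $\eps=0$.

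\section{Main results}\label{s:main}

We first record what happens without a field.

\begin{proposition}\label{p:zero}
Let $B=0$ and let $V$ not be a multiple of the Lebesgue measure. Then every bent strip has a bound state.
\end{proposition}

To measure the bending we use the averaged curvature
\begin{equation}\label{avg}
\tilde\kappa(s)=\int_\R e^{-2|s-\sigma|}\kappa(\sigma)\,d\sigma ,
\end{equation}
which vanishes identically only if $\kappa$ does.

\begin{theorem}\label{t:gen}
There is an absolute constant $c>0$ with the following property. If $0<|B|\le c$ and $\|V\|\le c|B|$, then on every strip
\[
\fh[u]-E\|u\|^2\ge\frac{B^2}{180}\int_\Omega\tilde\kappa^2|u|^2 .
\]
In particular, no strip has spectrum below $E$.
\end{theorem}

Thus one and the same field removes the bound states of all shapes and turns every bend into a barrier. For $V=0$, the theorem says that no bending of a thin superconducting wire lowers the linear threshold for nucleation. Some upper bound on $|B|$ is needed, because in strong fields Neumann edge states are trapped at the points of largest boundary curvature \cite{FH}.

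For Robin walls we obtain the sharp ranges.

\begin{theorem}\label{t:robin}
Let $V=\beta(\delta_{-1}+\delta_1)$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, if $6\beta^2\le B^2-C|B|^3$, then on every strip
\[
\fh[u]-E\|u\|^2\ge\frac{B^2-6\beta^2-C|B|^3}{90}\int_\Omega\tilde\kappa^2|u|^2 .
\]
\item[(ii)] For each $\kappa_0<1$ there is a constant $C'$ such that, if $B^2<\beta^2-C'|\beta|^3$, then every bent strip with $\|\kappa\|_\infty\le\kappa_0$ has a bound state.
\item[(iii)] For each $r\in(1/\sqrt6,1)$ there are two bent strips such that, for $|\beta|=r|B|$ and all sufficiently small $B\ne0$, the first has a bound state and the second has none.
\end{enumerate}
\end{theorem}

In physical units, the ratio $|\beta|/(|B|d)$ therefore governs the weak-field regime. Below $1/\sqrt6$ no shape binds, above $1$ all bends do, and in between the answer depends on the shape.

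The proof rests on an exact identity (Lemma~\ref{l:id}). It combines the ground state substitution with an integration by parts against a stream function, a device used by Correggi and Rougerie \cite{CR14} in surface superconductivity. We adapt the stream function to the curvature. This produces a repulsive term $B^2\cD$, which competes with the attractive term $-\beta^2\cN$. The first is related to P\'olya's lower bound for the torsional rigidity \cite{Po60}. The main step is the comparison of $\cN$ with $6\cD$ for arbitrary curves (Lemma~\ref{l:six}).

The effect does not depend on the presence of walls.

\begin{theorem}\label{t:leaky}
There exist $F\in C_0^\infty(\R)$ and $V=\beta\sum_{j=1}^N\delta_{t_j}$, with $\beta>0$, such that for all small $\eps>0$ the operator defined by \eqref{formleaky} has a bound state for $B=0$ and has no spectrum below its threshold for $B=1$. The same holds for some non-negative even $V\in C_0^\infty(\R)$ that is non-increasing in $|t|$.
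\end{theorem}

By scaling, $B=1$ can be replaced by any non-zero value.

\section{Robin and $\delta$ conditions on strips}\label{s:strip}

By complex conjugation we may assume $B\ge0$. Integrals over $S$ are taken with respect to $ds\,dt$. Let $f$ be the positive, even ground state of \eqref{transverse}, with $\max f=1$, and put
\[
H(t)=B\int_t^1\tau f(\tau)^2d\tau,\qquad m=ff'+2BtH .
\]
Then $H$ is even, $H(\pm1)=0$, $0\le H\le B/2$, and $m$ is odd. For $u=fw$ we write
\[
\fq[w]=\fh[u]-E\|u\|^2,\qquad p=g^{-1}D_sw-iBtw,\qquad q=\p_tw,\qquad |P|^2=|p|^2+|q|^2 .
\]
Throughout, $w$ is a compactly supported Lipschitz function of finite energy, unless stated otherwise.

\subsection{An identity}

\begin{lemma}\label{l:id}
Let $\chi$ be a real Lipschitz function on $\overline S$ that vanishes at $t=\pm1$, and let $\Psi=2H+2B\chi$. Then
\begin{equation}\label{id}
\begin{split}
\fq[w]=\int_S\Big[&gf^2|P|^2+2g\Psi\Im(\bar qp)+2B\big(g\chi_t\Im(\bar wp)-\chi_s\Im(\bar wq)\big)\\
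&+\kappa\,(m+2B^2t\chi)|w|^2\Big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Test the weak equation for $f$ with $gf|w|^2$ on each normal segment. Since $\p_tg=-\kappa$, this gives
\begin{equation}\label{gst}
\begin{split}
\fq[w]&=\int_S\Big[f^2\big(g^{-1}|D_sw|^2+g|q|^2-B^2t^2g|w|^2\big)+\kappa ff'|w|^2\Big]\\
&=\int_S\Big[gf^2\big(|P|^2+2Bt\Im(\bar wp)\big)+\kappa ff'|w|^2\Big].
\end{split}
\end{equation}
In the sense of distributions,
\[
\p_t\Im(\bar wD_sw)-\p_s\Im(\bar wq)=2\Im(\bar qD_sw)+Bg|w|^2 .
\]
We test this with $\Psi$ and insert $D_sw=g(p+iBtw)$. The terms that do not contain $\Im(\bar wp)$, $\Im(\bar wq)$ or $\Im(\bar qp)$ are
\[
\int_SB\big(tg\Psi_t|w|^2+tg\Psi\,\p_t|w|^2+g\Psi|w|^2\big)=\int_SB\kappa t\Psi|w|^2 .
\]
Hence
\[
\int_S\Big[g\Psi_t\Im(\bar wp)-\Psi_s\Im(\bar wq)+2g\Psi\Im(\bar qp)+B\kappa t\Psi|w|^2\Big]=0 .
\]
Adding this to \eqref{gst} and using $H'=-Btf^2$ gives \eqref{id}.
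\end{proof}

We shall also use that $2g\Re(\bar wp)=\p_s|w|^2$ and $2\Re(\bar wq)=\p_t|w|^2$. Let $Z_1$ be Lipschitz in $s$, and let $Z_2$ be Lipschitz in $t$ and vanish at $t=\pm1$. Then
\begin{equation}\label{div}
\int_S(\p_sZ_1+\p_tZ_2)|w|^2=-2\int_S\big(gZ_1\Re(\bar wp)+Z_2\Re(\bar wq)\big).
\end{equation}

\subsection{Absence of bound states}
For a function $\chi$ and a pair $(Y_1,Y_2)$ on $S$, define
\[
\cD=2\kappa t\chi-g\chi_t^2-\frac{\chi_s^2}g,\qquad \cN=gY_1^2+\frac{Y_2^2}g .
\]

\begin{proposition}\label{p:low}
Let $K\ge1$ and let $W\colon\R\to[0,1]$ be measurable. Assume the following.
\begin{enumerate}
\item[(a)] $\kappa=a-b'$ with $b$ Lipschitz, and $\chi$ is as in Lemma~\ref{l:id}. The function $Y_1$ is Lipschitz in $s$, the function $Y_2$ is Lipschitz in $t$, and $\p_sY_1+\p_tY_2=-\kappa t$.
\item[(b)] There are bounded functions $G_j(s)$ and Lipschitz functions $R_j(s)$ with
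\[
\int_{-1}^1\cD\,dt\ge G_1+R_1',\qquad\int_{-1}^1\cN\,dt\le G_2+R_2' .
\]
\item[(c)] $|a|,|b|,|R_j|,|\chi_t|,|Y_1|\le KW$ and $|\chi_s|,|Y_2|\le KW(1-t^2)$.
\end{enumerate}
Then there are $c_K,C_K>0$, depending only on $K$, with the following property. If $B>0$, $\|V\|\le2B$ and $|m-\beta t|\le\nu$ for some numbers $|\beta|\le B$ and $B^2\le\nu\le c_KB$, then
\[
\fq[w]\ge\int_S\Big(\frac{B^2G_1-\beta^2G_2}2-C_KB\nu W^2\Big)|w|^2 .
\]
\end{proposition}

\begin{proof}
Constants $C$ in this proof depend only on $K$. Write $m=\beta t+\mu$, so that $\mu$ is odd and $|\mu|\le\nu$. By Lemma~\ref{l:f} we have $f^2\ge1-CB$, and clearly $|\Psi|\le CB$. The first two terms of \eqref{id} are therefore at least $(1-CB)g|P|^2$.

We rewrite $\beta\int_S\kappa t|w|^2$ by means of \eqref{div}. Together with the third term of \eqref{id}, it becomes the integral of
\[
2g\Re\big[(\beta Y_1-iB\chi_t)\bar wp\big]+2\Re\big[(\beta Y_2+iB\chi_s)\bar wq\big].
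\]
Put $\theta=\nu/B\in[B,c_K]$ and $\sigma=CB+\theta$, and take $c_K$ so small that $\sigma\le\frac12$. The last expression is at least
\[
-(1-\sigma)g|P|^2-\frac1{1-\sigma}\big(\beta^2\cN+B^2g\chi_t^2+B^2g^{-1}\chi_s^2\big)|w|^2 .
\]
Since $(1-t^2)/g\le2$, assumption (c) gives $\cN+g\chi_t^2+g^{-1}\chi_s^2\le CW^2$. Hence, with $U=B^2\cD-\beta^2\cN$,
\begin{equation}\label{step}
\fq[w]\ge\int_S\Big[\theta g|P|^2+\big(U+\kappa\mu-CB\nu W^2\big)|w|^2\Big].
\end{equation}

It remains to average the potential. Let $\bar U=\frac12\int_{-1}^1U\,dt$ and $R=\frac12(B^2R_1-\beta^2R_2)$, and put
\[
Z_1=R-b\mu,\qquad Z_2=\int_{-1}^t(U-\bar U+a\mu)\,d\tau .
\]
Then $Z_2$ vanishes at $t=\pm1$, and
\[
U+\kappa\mu=\bar U-R'+\p_sZ_1+\p_tZ_2 .
\]
As $|U|\le CB^2W$, we have $|Z_1|\le C\nu W$ and $|Z_2|\le C\nu W(1-t^2)$. By \eqref{div}, the divergence contributes at least
\[
-\int_S\big(\theta g|P|^2+C\theta^{-1}\nu^2W^2|w|^2\big),
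\]
and $\theta^{-1}\nu^2=B\nu$. Finally, $\bar U-R'\ge\frac12(B^2G_1-\beta^2G_2)$ by (b). Inserting this into \eqref{step} completes the proof.
\end{proof}

The next lemma provides the data for an arbitrary curve.

\begin{lemma}\label{l:six}
Let $\|\kappa\|_\infty\le1$, $a=\tilde\kappa$, $b=a'/4$ and $W=|a|+|b|$. Then the assumptions (a)--(c) can be satisfied with an absolute constant $K$ and with $G_1=G$, $G_2=6G$, where
\[
G=\frac{2a^2}{45}+\frac{a^4}{90}+\frac{b^2}7+\frac{a^2b^2}{15}\ge\frac{W^2}{30}.
\]
\end{lemma}

\begin{proof}
By \eqref{avg}, $a-a''/4=\kappa$. Thus $\kappa=a-b'$ and $a'=4b$. The functions $a\pm2b$ are one-sided averages of $\kappa$, so $|a|+2|b|\le1$. We shall use
\begin{equation}\label{ibp}
\begin{gathered}
\kappa a=a^2+4b^2-(ab)',\qquad \kappa a^3=a^4+12a^2b^2-(a^3b)',\\
\kappa ab^2=a^2b^2+\tfrac43b^4-\tfrac13(ab^3)' .
\end{gathered}
\end{equation}
Put $M=\frac12(1-t^2)$ and $L=(tM)'=\frac12(1-3t^2)$. On $(-1,1)$,
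\[
\int M^2=\frac4{15},\qquad\int L^2=\frac25,\qquad\int t^2L=-\frac4{15},\qquad\int t^2L^2=\frac{22}{105}.
\]
In integrals containing $1/g$ we write $1/g=(1+\kappa t)/(1-\kappa^2t^2)$, discard the odd terms, and use $1-\kappa^2t^2\ge1-t^2$.

\emph{The attractive term.} Take
\[
Y_1=b(t-aL),\qquad Y_2=gaM+(a^2+4b^2)tM .
\]
Since $(ab)'=a^2+4b^2-\kappa a$, we have $\p_sY_1+\p_tY_2=-\kappa t$. Moreover,
\[
\int gY_1^2\,dt=b^2\Big(\frac23+\frac{2a^2}5-\frac{8\kappa a}{15}\Big),\qquad
\int\frac{Y_2^2}g\,dt\le\frac{4a^2}{15}+\frac{(a^2+4b^2)^2}{15}.
\]
By \eqref{ibp}, with $R_2=\frac8{45}ab^3$,
\[
\int\cN\,dt\le\frac{4a^2}{15}+\frac{a^4}{15}+\frac{2a^2b^2}5+b^2\Big(\frac23+\frac{16b^2}{45}\Big)+R_2' .
\]
As $b^2\le\frac14$, the bracket is less than $\frac67$. The right-hand side is thus at most $6G+R_2'$.

\emph{The repulsive term.} Take
\[
\chi=(1-t^2)\Big(\frac{at}6+\frac{a^2(1+3t^2)}{72}\Big).
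\]
Then $\chi_t=\frac13L\,(a+\frac13a^2t)$ and $\chi_s=\frac b9(1-t^2)\big(6t+a(1+3t^2)\big)$. With $I=\frac{22}{945}$ we get
\begin{align*}
\int2\kappa t\chi\,dt&=\frac{4\kappa a}{45},\qquad\qquad
\int g\chi_t^2\,dt=\frac{2a^2}{45}+\frac{Ia^4}9-\frac{2I\kappa a^3}3,\\
\int\frac{\chi_s^2}g\,dt&\le\frac{b^2}{81}\int(1-t^2)\big[36t^2+a^2(1+3t^2)^2+12|a|t^2(1+3t^2)\big]dt\\
&=b^2\Big(\frac{16}{135}+\frac{416a^2}{8505}+\frac{256|a|}{2835}\Big).
\end{align*}
Let $R_1=-\frac4{45}ab-\frac{2I}3a^3b$. Using \eqref{ibp} and $|a|\le1$, we obtain
\[
\int\cD\,dt\ge\frac{2a^2}{45}+\frac{22a^4}{1701}+\frac{416b^2}{2835}+\frac{1168a^2b^2}{8505}+R_1'\ge G+R_1' .
\]
The bounds in (c) can be read off from the formulas. The inequality $W^2\le30G$ follows from Cauchy--Schwarz, since $\frac{45}2+7<30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen} and of Theorem~\ref{t:robin}(i)]
We use Proposition~\ref{p:low} with the data of Lemma~\ref{l:six}. Note that $g\le2$, $f\le1$ and $G\ge\frac2{45}\tilde\kappa^2$, so that
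\[
\int_SG|w|^2\ge\frac1{45}\int_\Omega\tilde\kappa^2|u|^2 .
\]
For general $V$, Lemma~\ref{l:f} allows us to take $\beta=0$ and $\nu=C_1(\|V\|+B^2)\le2C_1cB$. For small $c$ we get $\fq[w]\ge\frac14B^2\int_SG|w|^2$, which proves Theorem~\ref{t:gen}.

In the Robin case there is nothing to prove for $B=0$. Otherwise the hypothesis gives $|\beta|\le B\le1/C$. For $C$ large, Lemma~\ref{l:f} allows $\nu=C_1B^2$, and we obtain
\[
\fq[w]\ge\tfrac12(B^2-6\beta^2-CB^3)\int_SG|w|^2 .\qedhere
\]
\end{proof}

\subsection{Existence of bound states}
In this subsection the strip is bent, and $\nabla=(g^{-1}\p_s,\p_t)$. We fix cut-offs $\zeta_n(s)=\zeta(s/n)$, where $\zeta\in C_0^\infty(\R)$ satisfies $0\le\zeta\le1$ and equals one near the origin.

\begin{proof}[Proof of Proposition~\ref{p:zero}]
We follow the idea of \cite{GJ92}. The function $f$ is not constant, so $m=ff'\ne0$. Choose a real $\xi\in C_0^\infty(S)$ with $\int_S\kappa m\xi\neq0$. Since $m$ is odd, \eqref{gst} gives
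\[
\lim_{n\to\infty}\fq[\zeta_n+\tau\xi]=2\tau\int_S\kappa m\xi+O(\tau^2).
\]
This is negative for a suitable $\tau$, and the min-max principle applies.
\end{proof}

For $B\ne0$ we also need a phase.

\begin{lemma}\label{l:trial}
Let $\|\kappa\|_\infty<1$. Let $\xi\in H^1(S)\cap L^\infty(S)$ and $v\in L^2(S;\R^2)$ be real, with
\begin{equation}\label{curl}
\p_t(gv_1)-\p_sv_2=B\kappa t .
\end{equation}
Then there is spectrum below $E$ provided that
\[
J:=(1+B)\int_Sg\big(|\nabla\xi|^2+(1+\xi)^2|v|^2\big)+\int_S\kappa m(2\xi+\xi^2)<0 .
\]
\end{lemma}

\begin{proof}
By \eqref{curl} there is $\vartheta\in H^1_{\rm loc}$ with $\vartheta_s=gv_1-B\kappa t^2/2$ and $\vartheta_t=v_2$. For $w_n=\zeta_n(1+\xi)e^{i\vartheta}$ we have
\[
(p,q)=e^{i\vartheta}\big[\nabla(\zeta_n(1+\xi))+i\zeta_n(1+\xi)v\big].
\]
Identity \eqref{id} with $\chi=0$ extends to $w_n$ by density. Since $f\le1$, $2H\le B$ and $m$ is odd, it yields $\limsup_n\fq[w_n]\le J$.
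\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robin}(ii)]
Constants now depend on $\kappa_0$. The hypothesis gives $B<|\beta|<1/C'$. Let $\chi\in H_0^1(S)$ maximize $\int_S\cD$, and let $D$ be the maximal value. Then
\[
-\p_t(g\chi_t)-\p_s(g^{-1}\chi_s)=\kappa t,\qquad D=\int_Sg|\nabla\chi|^2=\int_S\kappa t\chi .
\]
With $\lambda=2/(1-\kappa_0)$, the functions $\pm\big(1+e^{2\lambda}-e^{\lambda(1+t)}\big)$ are a supersolution and a subsolution. Hence $|\chi|\le C$ by the weak maximum principle. Also $\int_S\chi^2\le CD$ by the Poincar\'e inequality.

Let $a,b,W$ be as in Lemma~\ref{l:six}; they decay exponentially. Comparing $\chi$ with the function constructed there gives $D\ge\int G\ge\frac1{30}\int W^2>0$. By Lemma~\ref{l:f}, $m=\beta t+\mu$ with $|\mu|\le C\beta^2$. Therefore
\[
\Big|\int_S\kappa\mu\chi\Big|=\Big|\int_S\mu\,(a\chi+b\chi_s)\Big|\le C\beta^2D .
\]
Take $\xi=-\beta\chi$ and $v=B(-\chi_t,g^{-1}\chi_s)$. Then \eqref{curl} holds, and
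\[
J\le(1+C|\beta|)(\beta^2+B^2)D-2\beta^2D+C|\beta|^3D\le\big(B^2-\beta^2+C''|\beta|^3\big)D .
\]
This is negative if $C'\ge C''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robin}(iii)]
\emph{A slow bend binds.} Fix a non-zero $\kappa_1\in C_0^\infty(\R)$ with $\int|\kappa_1|<\pi/2$, and let $\kappa(s)=\tau\kappa_1(\tau s)$ with $\tau>0$ small. In Lemma~\ref{l:trial} take
\[
\xi=-\beta\kappa\Big(\frac t2-\frac{t^3}6\Big),\qquad v=\Big(\frac{B\kappa(3t^2-1)}{6g},\,0\Big).
\]
For $|\beta|=rB$ we have $m=\beta t+O(B^2)$, and
\[
\lim_{B\to0}\frac J{B^2}=\Big(\frac{4r^2}{15}+\frac2{45}-\frac{8r^2}{15}+O(\tau^2)\Big)\int\kappa^2 .
\]
Since $6r^2>1$, this is negative for small $\tau$.

\emph{A rapid wiggle does not.} For an integer $n\ge3$, let $\alpha(s)=n^{-3}(1-\cos ns)$ on $[0,2\pi]$ and $\alpha=0$ elsewhere. Put $\kappa=\alpha''$; then $\int|\kappa|=4/n<\pi/2$. Since $r<1$, there is a real $z\in C_0^\infty(-1,1)$ with $\int(2tz-z^2)>\frac23r^2$. Take
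\[
a=0,\qquad b=-\alpha',\qquad\chi=-\alpha z,\qquad Y_1=-t\alpha',\qquad Y_2=0 .
\]
Then
\[
\int_S\cD=\frac\pi{n^4}\Big(\int(2tz-z^2)+O(n^{-1})\Big),\qquad\int_S\cN=\frac{2\pi}{3n^4}.
\]
Fix $n$ so large that $\int_S\cD>r^2\int_S\cN$. Let $W$ be the indicator function of $[0,2\pi]$, and put $G_1=\frac W{2\pi}\int_S\cD$ and $G_2=\frac W{2\pi}\int_S\cN$. Assumption (b) then holds with equality, with $R_j$ supported in $[0,2\pi]$, and (c) holds for some $K$. Proposition~\ref{p:low} with $\nu=C_1B^2$ gives $\fq\ge0$ for all small $B$.
\end{proof}

\section{$\delta$-interactions supported on parallel curves}\label{s:leaky}

For $\eps=0$, the Fourier transform in $x$ decomposes \eqref{formleaky} into the fibres
\[
h(k)=-\p_y^2+(k+By)^2-V .
\]
We shall work under the following condition.
\begin{itemize}
\item[(H)] The threshold $E$ is an isolated eigenvalue of $h(0)$, and $h(k)\ge E+c\min(k^2,1)$ for some $c>0$.
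\end{itemize}
Let $f(y)$ be the positive eigenfunction of $h(0)$, normalized in $L^2(\R)$; it is even. Put $Q_\eps[u]=\fh_\eps[u]-E\|u\|^2$. For $B=0$, condition (H) holds for every non-zero $V\geq0$.

\subsection{A second-order criterion}
The following lemma is a form version of the weak-coupling theory of \cite{S76}.

\begin{lemma}\label{l:weak}
Assume (H), and let $K_0\subset K$ be discs. Let $\fp_\eps=\eps\fp_1+\eps^2\fp_2+O(\eps^3)$ in the space of bounded Hermitian forms on $H^1(K)$, with $\fp_1[f]=0$. Put $\ell(u)=\fp_1(u,f)$. Then $\Sigma=\sup_u|\ell(u)|^2/Q_0[u]$ is finite, and
\begin{equation}\label{Lambda}
\lim_{\eps\to0+}\eps^{-2}\inf\big\{Q_0[u]+\fp_\eps[u]:\|u\|_{L^2(K_0)}=\|f\|_{L^2(K_0)}\big\}=\fp_2[f]-\Sigma=:\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $|k|\le\delta$, with $\delta$ small, $h(k)$ has an isolated ground state $f_k$ that is analytic in $k$. Write
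\[
u=\int_{-\delta}^\delta\hat u_0(k)f_k(y)e^{ikx}dk+u^\perp
\]
for the corresponding orthogonal decomposition. By (H), $Q_0[u]$ controls both $\int k^2|\hat u_0|^2$ and the magnetic Sobolev norm of $u^\perp$. Since $\|f_ke^{ikx}-f\|_{H^1(K)}\le C|k|$, the number $c_u=\int\hat u_0$ satisfies
\[
\|u-c_uf\|_{H^1(K)}\le CQ_0[u]^{1/2}.
\]
As $\ell(f)=0$, this shows that $\Sigma<\infty$. For $u$ normalized as in \eqref{Lambda}, it also gives $|c_u|=1+O(Q_0[u]^{1/2})$. Expanding $\fp_\eps$ around $c_uf$, we get
\[
Q_0[u]+\fp_\eps[u]\ge(1-C\eps)Q_0[u]-2\eps|\ell(u)|+\eps^2\fp_2[f]-C\eps^3\ge\eps^2\Lambda-C'\eps^3 .
\]

For the reverse inequality, choose $u_1\in C_0^\infty(\R^2)$ that almost minimizes $Q_0[u_1]+2\Re\ell(u_1)$; the infimum is $-\Sigma$. Take $u=\zeta_n(x)f+\eps u_1$. Since $Q_0[\zeta_nf]=\int|\zeta_n'|^2\to0$, the value of $Q_0+\fp_\eps$ at $u$ tends to
\[
\eps^2\big(Q_0[u_1]+2\Re\ell(u_1)+\fp_2[f]\big)+O(\eps^3).
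\]
Normalizing $u$ changes this by a factor $1+O(\eps)$.
\end{proof}

To apply the lemma for a measure $V$, we straighten the curves. Let $n_\eps$ be the upward unit normal of $\Gamma_\eps$, and let $\eta$ be an even cut-off equal to one on the support of $V$. The map
\[
\Theta_\eps(x,t)=(x,t)+\eta(t)\big[(0,\eps F(x))+t\big(n_\eps(x)-(0,1)\big)\big]
\]
is a diffeomorphism for small $\eps$. It depends smoothly on $\eps$ and is the identity outside a fixed disc. It takes the line at height $t\in\operatorname{supp}V$ onto $\Gamma^t_\eps$. Thus $Q_\eps[u\circ\Theta_\eps^{-1}]=Q_0[u]+\fp_\eps[u]$, with $\fp_\eps$ of the required form. Reflection in the $x$-axis combined with complex conjugation shows that $\fp_\eps[f]$ is even in $\eps$, so $\fp_1[f]=0$.

Take $K_0$ in the region where $\Theta_\eps$ is the identity. Then the left-hand side of \eqref{Lambda} depends only on the forms $Q_\eps$, and we denote it by $\Lambda(V,B)$. For small $\eps$, there is a bound state if $\Lambda(V,B)<0$, and there is no spectrum below $E$ if $\Lambda(V,B)>0$.

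\begin{lemma}\label{l:cont}
Let $V$ satisfy (H), and let $V_n\to V$ weakly, where the $V_n$ are even, positive and supported in a fixed bounded interval. Then $V_n$ satisfies (H) for large $n$, and $\Lambda(V_n,B)\to\Lambda(V,B)$.
\end{lemma}

\begin{proof}
The convergence holds in the norm dual to $C^{1/2}$ on that interval. For $u\in H^1$, the function $t\mapsto\int|u(x,t)|^2dx$ has $C^{1/2}$ norm at most $C\|u\|^2_{H^1}$, and the same holds with a smooth weight. So the interaction forms converge in norm, in the plane and, uniformly in $k$, on the fibres. The bottoms of the spectra of the fibres are even in $k$. They converge uniformly on $\R$, and in $C^2$ near $k=0$. Hence (H) holds with a uniform constant. The thresholds, the eigenfunctions $f$ and the forms $\fp_1,\fp_2$ converge as well.

If $\hat\ell(k)$ denotes the partial Fourier transform of $\ell$, then
\begin{equation}\label{Sigma}
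\Sigma=\int_\R\big\langle\hat\ell(k),(h(k)-E)^{-1}\hat\ell(k)\big\rangle\,dk .
\end{equation}
The integrals over $|k|\ge\delta$ converge for each $\delta>0$. Near $k=0$ the integrands are uniformly bounded. Indeed, $\ell$ has compact support and $\ell(f)=0$, so $\langle\hat\ell(k),f_k\rangle=O(k)$.
\end{proof}

\subsection{The example}

\begin{proof}[Proof of Theorem~\ref{t:leaky}]
\emph{Step 1: a formula for smooth $V$.} In this case $\Lambda$ can be computed without straightening. The signed distance to $\Gamma_\eps$ is $y-\eps F-\frac12\eps^2yF'^2+O(\eps^3)$. So Lemma~\ref{l:weak} applies directly to $Q_\eps-Q_0$, with
\[
\fp_1[u]=\int FV'|u|^2,\qquad\fp_2[u]=-\frac12\int\big(F^2V''-yF'^2V'\big)|u|^2 .
\]
By \eqref{Sigma}, $\Lambda(V,B)=\int|\hat F(k)|^2\Lambda_B(k)\,dk$, where
\begin{equation}\label{symbol}
\Lambda_B(k)=-\tfrac12\big\langle f,(V''-k^2yV')f\big\rangle-\big\langle V'f,(h(k)-E)^{-1}V'f\big\rangle .
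\end{equation}
This function is even, continuous for $k\ne0$, and bounded by $C(1+k^2)$.

\emph{Step 2: $B=0$.} Put $A=h(0)-E\ge0$. Then $Af'=V'f$ and $-\frac12\langle f,V''f\rangle=\langle f',Af'\rangle$. The virial identity reads $\langle f,yV'f\rangle=-2\|f'\|^2$. Therefore
\[
\Lambda_0(k)=\Big\langle f',\Big(A-k^2-\frac{A^2}{A+k^2}\Big)f'\Big\rangle=-k^4\big\langle f',(A+k^2)^{-1}f'\big\rangle .
\]
Hence $\Lambda(V,0)<0$ for every non-zero $F$.

\emph{Step 3: $B=1$ and weak coupling.} Let $V=\lambda V_0$, where $V_0(y)=\int_{|y|}^\infty\omega(\alpha)\,d\alpha$ and $\omega\in C_0^\infty(0,\infty)$ is non-negative and non-zero. Let $\psi_k(y)=\pi^{-1/4}e^{-(y+k)^2/2}$, and put
\[
T(k)=\int V_0\psi_k^2,\qquad U(k)=T(0)-T(k).
\]
Then $U=\int U_\alpha\,\omega(\alpha)\,d\alpha$, where $U_\alpha(0)=0$ and
\[
U_\alpha'(k)=\pi^{-1/2}\big(e^{-(\alpha-k)^2}-e^{-(\alpha+k)^2}\big).
\]
So $U$ is increasing on $(0,\infty)$ and $U''(0)>0$. The operator $h(k)$ is unitarily equivalent to $-\p_y^2+y^2-\lambda V_0(y-k)$. Its lowest eigenvalue is thus $1-\lambda T(k)+O(\lambda^2)$, uniformly in $k$ together with two derivatives. This proves (H) for small $\lambda>0$.

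As $\lambda\to0$ we have $f\to\psi_0$, and $\lambda(h(1)-E)^{-1}$ tends to $U(1)^{-1}$ times the projection onto $\psi_1$. Moreover,
\[
\int V_0''\psi_0^2=-U''(0),\qquad\int yV_0'\psi_0^2=-\tfrac12U''(0),\qquad\psi_0\psi_1=e^{-1/4}\psi_{1/2}^2 .
\]
Inserting this into \eqref{symbol} gives
\begin{equation}\label{LLL}
\lim_{\lambda\to0}\frac{\Lambda_1(1)}\lambda=\frac{U''(0)}4-\frac{e^{-1/2}U'(1/2)^2}{U(1)} .
\end{equation}

\emph{Step 4: a narrow well inside a wide one.} Integrating $U_\alpha'$ over $[\frac34,1]$, we find for $\alpha\ge1$ that
\[
U_\alpha(1)\ge ce^{-(\alpha-3/4)^2}\ge c'e^{\alpha/2}\,U_\alpha'(1/2).
\]
Fix a non-negative, non-zero $\omega_0\in C_0^\infty(1,2)$, and take $\omega=\omega_0+\tau_j\,\omega_0(\cdot-j)$. Here $\tau_j>0$ is chosen so that the second summand contributes exactly $1$ to $U'(1/2)$. As $j\to\infty$, the number $U'(1/2)$ stays fixed, $U''(0)$ stays bounded away from zero, and $U(1)\to\infty$. Hence \eqref{LLL} is positive for large $j$. Fix such a $j$, and then fix $\lambda>0$ so small that (H) holds and $\Lambda_1(1)>0$.

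Now take $F(x)=F_0(x/R)\cos x$, with a real, non-zero $F_0\in C_0^\infty(\R)$. As $R\to\infty$, the measure $R^{-1}|\hat F|^2dk$ concentrates at $k=\pm1$, so $\Lambda(V,1)>0$ for large $R$. Together with Step~2, this proves the assertion for the smooth single-well profile.

\emph{Step 5: leaky wires.} Approximate this $V$ weakly by even measures $\beta_N\sum_{j=1}^N\delta_{t_j}$, where $\beta_N=N^{-1}\int V$ and the $t_j$ are placed at quantiles of $V$. By Lemma~\ref{l:cont}, the inequalities $\Lambda(V,0)<0<\Lambda(V,1)$ persist for large $N$.
\end{proof}

\appendix
\section{The transverse problem and the thresholds}\label{app}

We return to the notation of Section~\ref{s:strip}.

\begin{lemma}\label{l:f}
There are absolute constants $\delta_0>0$ and $C$ with the following property. If $\delta:=\|V\|+B^2\le\delta_0$, then $f^2\ge1-C\delta$ and $|m|\le C\delta$. If moreover $V=\beta(\delta_{-1}+\delta_1)$, then $|m-\beta t|\le C(\beta^2+B^2)$.
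\end{lemma}

\begin{proof}
The weak equation for $f$ gives $E\int f=B^2\int t^2f-\int f\,dV$ and, for almost every $t$,
\[
f'(t)=\int_{-1}^t(B^2\tau^2-E)f\,d\tau-\int_{[-1,t]}f\,dV .
\]
Since $0<f\le1$, the first relation shows that $|E|\int f\le\delta$, and the second that $|f'|\le C\delta$. Together with $|2BtH|\le B^2$, this proves the first claim.

In the Robin case we insert $f=1+O(\delta)$ into the first relation and obtain $E=-\beta+O(\beta^2+B^2)$. Hence
\[
f'(t)=\int_0^t(B^2\tau^2-E)f\,d\tau=\beta t+O(\beta^2+B^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:thr}
Let $B=0$, or let $\|V\|+|B|$ be smaller than a suitable absolute constant. Then $E$ is the bottom of the spectrum of the straight strip, and the bottom of the essential spectrum of every bent strip.
\end{lemma}

\begin{proof}
Under either assumption $2H\le f^2$. For $\kappa=0$ and $\chi=0$, identity \eqref{id} therefore gives $\fq\ge0$. On the other hand, $\fq[\zeta_n]\to0$, and these functions can be translated arbitrarily far along the strip. A bent strip consists of two straight half-strips outside a compact set. The last claim thus follows from Persson's formula \cite{P60}; see \cite[Appendix~A]{ELP} for its version with Robin and $\delta$ conditions.
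\end{proof}

The same argument shows that the local deformations in \eqref{formleaky} do not change the bottom of the essential spectrum.

\end{document}
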